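\documentclass[11pt,DIV=12,a4paper,oneside,headings=small]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Op}{\mathcal{H}}
\newcommand{\Dom}{\mathcal{D}}
\newcommand{\sfUC}{\mathrm{sfUC}}
\newcommand{\BTV}{\mathrm{BTV}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\begin{document}

\title{Sampling and equidistribution estimates for elliptic equations
from a single frequency function}
\author{Claude}
\date{Autonomous unpublished manuscript}
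\maketitle

\begin{abstract}
We give a short, self-contained proof of the sampling and equidistribution
theorems of Borisov, Tautenhahn and Veseli\'c for elliptic differential
inequalities with Lipschitz leading coefficients. The restrictions of a solution
to neighborhoods of all the sampling points are treated as one vector-valued
function, and the theorems become an estimate on its vanishing order. This
estimate follows from two integrations by parts and one differential inequality.
No Carleman estimate, Caccioppoli inequality, selection of cells or chaining is
used. The original explicit constant is recovered, and the coefficients need not
vary slowly.
\end{abstract}

\section{Introduction}

\emph{Suppose that a solution of an elliptic equation is observed only on small
balls, one in each cell of a lattice. Which fraction of its mass is seen?}
Borisov, Tautenhahn and Veseli\'c \cite{BTV} proved that this fraction is at least
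a power of the radius of the balls. The power depends neither on the size of the
domain nor on the position of the balls within their cells. This note gives a
short proof of their results. We establish
\begin{enumerate}[(a)]
\item a \emph{vanishing order estimate}, valid for a whole family of balls at once,
\item the \emph{sampling theorem} on $\RR^d$, and
\item the \emph{equidistribution theorem} on cubes, with periodic or Dirichlet
boundary conditions.
\end{enumerate}
Both (b) and (c) come from a single application of (a).

Estimates of this kind were developed for random Schr\"odinger operators in
\cite{RMV,Kle}, following \cite{BK}. For variable second order coefficients we
know of two proofs. The one in \cite{BTV} starts from the quantitative Carleman
estimate of \cite{NRT}, which is the subject of a separate paper. Cutoff functions
and a Caccioppoli inequality turn it into a local bound, which is then applied to
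a selection of ``dominating'' cells. This requires slowly varying coefficients.
Tautenhahn and Veseli\'c \cite{TV} removed that restriction. Their proof also
rests on a Carleman estimate, and passes through a three annuli inequality, an
interpolation inequality and a chaining argument.

We use instead a frequency function, a tool introduced by Almgren \cite{Alm} and
adapted to Lipschitz coefficients by Garofalo and Lin \cite{GL}. The polynomial
weight below is due to Kukavica \cite{Kuk}. It was used with a large exponent by
Zhu \cite{Zhu}, and for variable coefficients by Banerjee and Garofalo \cite{BG}.
The work closest to ours is that of Davey \cite{Dav}, who showed that completing a
square in the derivative of this frequency gives the powers $2/3$ and $2$ of the
zeroth and first order coefficients. We use her idea, and for one ball and a
homogeneous equation, (a) is essentially her result. Three observations let us
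reach (b) and (c) with a computation hardly longer than the one for the Laplacian.
\begin{enumerate}[(i)]
\item \emph{One frequency serves all the balls.} The identities behind the
monotonicity of the frequency survive summation over the centers. For the summed
function, the required doubling bound at the scale of the lattice holds
automatically, because large balls cover the domain with bounded overlap.
(Summing local estimates over the lattice is already a feature of \cite{TV}.
Here the sum is taken before any estimate is made.)
\item \emph{The inhomogeneity costs only a constant.} We add its squared norm to
the denominator of the frequency. The one term this creates has a favorable sign.
\item \emph{The leading coefficients can be normalized.} A differential inequality
with a gradient term keeps its form when the coefficient matrix is divided by a
positive Lipschitz function. We may therefore assume $a(x)x\cdot x=\abs{x}^2$.
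Normalizations of this type go back to \cite{AKS}.
\end{enumerate}

We next recall the statement to be proved. Section~\ref{s:results} contains the
results and Section~\ref{s:proofs} the proofs, which use only calculus in Sobolev
spaces.

\subsection*{Benchmark: slowly varying coefficients}

We write $B(x,r)$ for an open ball, $B(r)=B(0,r)$, $\Lambda_L=(-L/2,L/2)^d$ and
$\Lambda_\infty=\RR^d$. The norm of $L^2(\Gamma)$ is $\norm{\cdot}_\Gamma$.
Functions may be complex-valued, and $\xi\cdot\eta=\sum_i\xi_i\eta_i$. Let
\[
 \Op\psi=-\diver(A\nabla\psi)+b\cdot\nabla\psi+c\psi ,
\]
where $b\colon\RR^d\to\mathbb{C}^d$ and $c\colon\RR^d\to\mathbb{C}$ are bounded and
measurable. The matrices $A(x)$ are real and symmetric, and for some
$\vartheta_1\geq1$ and $\vartheta_2\geq0$ they satisfy
\begin{equation}\label{eq:A}
 \vartheta_1^{-1}I\leq A(x)\leq\vartheta_1I,\qquad
 \norm{A(x)-A(y)}\leq\vartheta_2\abs{x-y}\qquad(x,y\in\RR^d).
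\end{equation}
Here $\norm{\cdot}$ is the operator norm. On symmetric matrices it is bounded by
the row sum norm used in \cite{BTV}, so \eqref{eq:A} follows from the assumption
made there. We study solutions of
\begin{equation}\label{eq:ineq}
 \abs{\Op\psi}\leq\abs{V\psi}+\abs{\zeta}\quad\text{almost everywhere},
\end{equation}
with $V$ bounded and measurable and $\zeta$ square integrable.

\begin{definition}
Let $0<\delta<G/2$. A family $(z_j)_{j\in(G\ZZ)^d}$ of points is called
\emph{$(G,\delta)$-equidistributed} if each ball $B(z_j,\delta)$ lies in the cell
$j+\Lambda_G$. The union of these balls is denoted by $S_\delta$.
\end{definition}

Throughout we abbreviate
\[
 X=1+G^{4/3}\norm{V}_\infty^{2/3}+G^2\norm{b}_\infty^2+G^{4/3}\norm{c}_\infty^{2/3}.
\]
Statements of \cite{BTV} are quoted with the numbers of the arXiv version.

\begin{theorem}[{\cite[Theorems 6 and 7]{BTV}}]\label{thm:BTV}
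There is $K_2=K_2(d)>0$ such that the following holds whenever
$\varepsilon:=1-33\mathrm{e}d(\sqrt d+2)\vartheta_1^6G\vartheta_2>0$.
If $\psi\in W^{2,2}(\RR^d)$ and $\zeta\in L^2(\RR^d)$ satisfy \eqref{eq:ineq}, then
for every $(G,\delta)$-equidistributed family
\[
 \norm{\psi}_{S_\delta}^2+\delta^2G^2\norm{\zeta}_{\RR^d}^2
 \geq C_\BTV\norm{\psi}_{\RR^d}^2,\qquad
 C_\BTV=D_1\Bigl(\frac{\delta}{GD_2}\Bigr)^{D_3X/\varepsilon-\ln\varepsilon},
\]
where
\[
 D_1=\frac{K_2\vartheta_1^{-31/2-d}\mathrm{e}^{-10\vartheta_1}}{(1+G\vartheta_2)^3},
 \qquad D_2=K_2\vartheta_1^2,\qquad
 D_3=K_2\vartheta_1^{25}\mathrm{e}^{15\vartheta_1}(1+G\vartheta_2)^2 .
\]
\end{theorem}

\section{Main results}\label{s:results}

\subsection{Sampling theorem on $\RR^d$}

\begin{theorem}[Sampling]\label{thm:sampling}
For every $\lambda\geq0$ there is $K=K(d,\lambda)>0$ such that the following holds
whenever $\vartheta_1^2G\vartheta_2\leq\lambda$. If $\psi\in W^{2,2}(\RR^d)$ and
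$\zeta\in L^2(\RR^d)$ satisfy \eqref{eq:ineq}, then for every
$(G,\delta)$-equidistributed family
\[
 \norm{\psi}_{S_\delta}^2+\delta^2G^2\norm{\zeta}_{\RR^d}^2
 \geq C_\sfUC\norm{\psi}_{\RR^d}^2,\qquad
 C_\sfUC=\Bigl(\frac{\delta}{\vartheta_1G}\Bigr)^{K\vartheta_1^2X}.
\]
\end{theorem}

\begin{remark}[Comparison of the constants]\label{rem:constant}
Theorem~\ref{thm:sampling} implies Theorem~\ref{thm:BTV}. Indeed, $\varepsilon>0$
gives $\vartheta_1^2G\vartheta_2\leq1$, so we may take $K=K(d,1)$ and $K_2=K+1$.
Since $\varepsilon\leq1$, the exponent $p$ in $C_\BTV$ satisfies
$p\geq K_2\vartheta_1^2X\geq1+K\vartheta_1^2X$. Since $D_1\leq D_2$ and
$D_2\geq\vartheta_1$, we get
\[
 C_\BTV\leq\Bigl(\frac{\delta}{GD_2}\Bigr)^{p-1}\leq C_\sfUC .
\]
Thus, in the range of Theorem~\ref{thm:BTV}, the factor
$\vartheta_1^{25}\mathrm{e}^{15\vartheta_1}/\varepsilon$ in the exponent can be
replaced by $\vartheta_1^2$. That an estimate of this form holds for arbitrary
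Lipschitz constants was first shown in \cite{TV}.
\end{remark}

\subsection{Equidistribution theorem on $\Lambda_L$}

Let $\Delta_L^{\mathrm{per}}$ and $\Delta_L^{\mathrm{Dir}}$ be the periodic and
the Dirichlet Laplacian on $\Lambda_L$. As in \cite{BTV}, we impose one of two sets
of boundary conditions.
\begin{description}
\item[(Per)] $\psi\in\Dom(\Delta_L^{\mathrm{per}})$, and $A$ takes equal values at
corresponding points of opposite faces of $\Lambda_L$.
\item[(Dir)] $\psi\in\Dom(\Delta_L^{\mathrm{Dir}})$, and $A$ is diagonal on
$\partial\Lambda_L$.
\end{description}

\begin{theorem}[Equidistribution]\label{thm:cube}
Let $\vartheta_1^2G\vartheta_2\leq\lambda$ and $G\leq L<\infty$, and assume (Per)
or (Dir). If $\psi$ and $\zeta\in L^2(\Lambda_L)$ satisfy \eqref{eq:ineq} on
$\Lambda_L$, then for every $(G,\delta)$-equidistributed family
\[
 \norm{\psi}_{S_\delta\cap\Lambda_L}^2+\delta^2G^2\norm{\zeta}_{\Lambda_L}^2
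 \geq C_\sfUC\norm{\psi}_{\Lambda_L}^2 ,
\]
with the constant $C_\sfUC$ of Theorem~\ref{thm:sampling}.
\end{theorem}

By Remark~\ref{rem:constant}, this contains \cite[Theorems 12 and 13]{BTV}, where
$L/G$ is an odd integer. The next statement, with $\kappa=C_\BTV$, contains
\cite[Theorems 10, 14 and 15]{BTV}.

\begin{corollary}\label{cor:spectral}
In the setting of Theorem~\ref{thm:sampling} (where $L=\infty$) or
Theorem~\ref{thm:cube}, suppose that $\Op$ is self-adjoint on $W^{2,2}(\RR^d)$,
$\Dom(\Delta_L^{\mathrm{per}})$ or $\Dom(\Delta_L^{\mathrm{Dir}})$, respectively.
Let $E\in\RR$ and $0<\kappa\leq C_\sfUC$, where $C_\sfUC$ is computed for
$V\equiv E$. Then every $\psi$ in the spectral subspace of the interval
$[E-\sqrt\kappa/G^2,E+\sqrt\kappa/G^2]$ satisfies
$\norm{\psi}_{S_\delta\cap\Lambda_L}^2\geq\frac34\kappa\norm{\psi}_{\Lambda_L}^2$.
\end{corollary}

\section{Proofs}\label{s:proofs}

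All we use about \eqref{eq:ineq} is its consequence
\begin{equation}\label{eq:M}
 \abs{\diver(A\nabla\psi)}\leq M_0\abs{\psi}+M_1\abs{\nabla\psi}+\abs{\zeta},
\end{equation}
where $M_0=\norm{V}_\infty+\norm{c}_\infty$ and $M_1=\norm{b}_\infty$.

\subsection{Quantitative unique continuation for a family of balls}

\begin{theorem}\label{thm:family}
For every $\lambda\geq0$ there is $K_0=K_0(d,\lambda)>0$ such that the following
holds whenever $R>0$ and $\vartheta_1^2R\vartheta_2\leq\lambda$. Put
\[
 \ell=4\vartheta_1R,\qquad
 \alpha=3\vartheta_1^2\bigl(1+R^{4/3}M_0^{2/3}+R^2M_1^2\bigr).
\]
Let $(z_j)$ be a finite or countable family of points. Suppose that \eqref{eq:M}
holds almost everywhere on each ball $B(z_j,\ell)$, and that the norms of $\psi$ in
$W^{2,2}(B(z_j,\ell))$ and of $\zeta$ in $L^2(B(z_j,\ell))$ are square summable. If
$\beta\geq1$ and
\begin{equation}\label{eq:doubling}
 \sum_j\norm{\psi}_{B(z_j,\ell)}^2\leq\beta\sum_j\norm{\psi}_{B(z_j,R)}^2 ,
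\end{equation}
then for $0<\delta\leq2R$
\[
 \sum_j\Bigl(\norm{\psi}_{B(z_j,\delta)}^2+R^4\norm{\zeta}_{B(z_j,\ell)}^2\Bigr)
 \geq\Bigl(\frac{\delta}{\ell}\Bigr)^{K_0(\alpha+\ln\beta)}
 \sum_j\norm{\psi}_{B(z_j,R)}^2 .
\]
\end{theorem}

\begin{remark}
Take a single center and multiply the conclusion by $\min\{1,\delta^2/R^4\}$.
Since $4<2\mathrm{e}$, this gives the local result \cite[Theorem 17]{BTV}, with a
different formula for its constant.
\end{remark}

\subsection{The frequency function}

The following lemma is the normalized form of Theorem~\ref{thm:family}. For
$0<r\leq1$ let
\[
 w=w_r(x)=\max\{0,\,1-\abs{x}^2/r^2\}.
\]

\begin{lemma}\label{lem:frequency}
Let $\theta\geq1$ and $\alpha\geq3$. For $j$ in a finite or countable set, let
$a_j$ be a real symmetric matrix function on $B(1)$ with Lipschitz constant at most
$\theta$, such that
\[
 a_j(0)=I,\qquad a_j(x)x\cdot x=\abs{x}^2,\qquad
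 \theta^{-1}I\leq a_j(x)\leq\theta I .
\]
Let $u_j\in W^{2,2}(B(1))$ have square summable norms, let
$\sum_j\norm{f_j}_{B(1)}^2<\sigma<\infty$, and suppose that almost everywhere
\begin{equation}\label{eq:normalized}
 \abs{\diver(a_j\nabla u_j)}\leq
 \theta\bigl(\alpha^{3/2}(\abs{u_j}+\abs{f_j})+\alpha^{1/2}\abs{\nabla u_j}\bigr).
\end{equation}
Then there is $C=C(d,\theta)$ such that the function
$H(r)=\sigma+\sum_j\int_{B(1)}\abs{u_j}^2w_r^{\alpha-1}$ satisfies
\[
 H(r)\geq r^{\gamma}H(1/2)\quad\text{for }0<r\leq1/2,\qquad\text{where}\quad
 \gamma=C\Bigl(\alpha+\ln\frac{H(1)}{H(1/2)}\Bigr).
\]
\end{lemma}

\begin{proof}
We suppress the index $j$ and write $\int$ for $\sum_j\int_{B(1)}$. The constants
$C$, and those implicit in $O(\cdot)$, depend only on $d$ and $\theta$. For $0<r<1$
put $\langle\phi,\chi\rangle_r=\RE\int\phi\bar\chi\,w^{\alpha-1}$ and
$\norm{\phi}_r^2=\langle\phi,\phi\rangle_r$, so that $H=\sigma+\norm{u}_r^2>0$.
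Define
\begin{gather*}
 Z=a(x)x,\qquad v=Z\cdot\nabla u,\qquad g=a\nabla u\cdot\nabla\bar u,\qquad
 F=\frac{r^2}{2\alpha}\,w\diver(a\nabla u),\\
 D(r)=\frac{r^2}{2\alpha}\int g\,w^\alpha,\qquad N(r)=\frac{D(r)}{H(r)}\geq0 .
\end{gather*}
Note that $v\in W^{1,2}$ and $\abs{u}^2,g\in W^{1,1}$. Since $\alpha\geq3$, the
weights $w^{\alpha-1}$ and $w^\alpha$ are $C^1$ in $(r,x)$, so $H$ and $D$ are $C^1$
by dominated convergence. From \eqref{eq:normalized}, $0\leq w\leq1$ and
$\abs{\nabla u}^2\leq\theta g$ we obtain
\begin{equation}\label{eq:F}
 \norm{F}_r^2\leq\frac{Cr^4}{\alpha^2}\Bigl(\alpha^3H+\alpha\int g\,w^\alpha\Bigr)
 \leq Cr^2(N+\alpha)H .
\end{equation}

\emph{Step 1: Two integrations by parts.}
In $B(r)$ we have $\nabla w=-2x/r^2$. As $Z\cdot x=\abs{x}^2$ and $a$ is symmetric,
this gives $r\partial_rw=-Z\cdot\nabla w$ and $a\nabla u\cdot\nabla w=-2v/r^2$.
The weight vanishes outside $B(r)$, so there are no boundary terms, and
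\begin{align}
 r\frac{\mathrm d}{\mathrm dr}\int\phi\,w^p&=\int\diver(\phi Z)\,w^p
 &&\text{for }\phi\in\{\abs{u}^2,g\},\ p\geq2,\label{eq:dilation}\\
 \frac{r^2}{2\alpha}\RE\int(a\nabla u\cdot\nabla\bar\phi)\,w^\alpha
 &=\langle\phi,v-F\rangle_r
 &&\text{for }\phi\in\{u,v\}.\label{eq:green}
\end{align}
Because $a$ is Lipschitz and $a(0)=I$, we have
$\partial_iZ_k=\delta_{ik}+O(\abs{x})$ almost everywhere. Hence
$\diver Z=d+O(\abs{x})$ and
$\nabla v=(\nabla^2u)Z+\nabla u+O(\abs{x}\abs{\nabla u})$. The product rule now yields
\begin{align*}
 \diver(\abs{u}^2Z)&=(d+O(\abs{x}))\abs{u}^2+2\RE(u\bar v),\\
 \diver(gZ)&=(d+O(\abs{x}))\,g+2\RE\bigl(a\nabla u\cdot(\nabla^2\bar u)Z\bigr)\\
 &=(d-2+O(\abs{x}))\,g+2\RE(a\nabla u\cdot\nabla\bar v).
\end{align*}
We insert these into \eqref{eq:dilation} and use \eqref{eq:green}. The prefactor
$r^2$ of $D$ contributes $2D$ to $rD'$, and we find
\begin{align}
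 D&=\langle u,v-F\rangle_r,\label{eq:D}\\
 rH'&=(d+O(r))\norm{u}_r^2+2\langle u,v\rangle_r,\label{eq:Hprime}\\
 rD'&=(d+O(r))D+2\langle v,v-F\rangle_r.\label{eq:Dprime}
\end{align}

\emph{Step 2: The frequency $N$ is almost increasing.}
Let $Y=v-F-Nu$. By \eqref{eq:Hprime}, \eqref{eq:Dprime} and $\norm{u}_r^2\leq H$,
\[
 rHN'=rD'-NrH'\geq-CrD+2\langle v,Y\rangle_r .
\]
By \eqref{eq:D} we have $\langle u,Y\rangle_r=D-N\norm{u}_r^2=N\sigma\geq0$.
Since $v=Y+F+Nu$, it follows that
\[
 \langle v,Y\rangle_r\geq\norm{Y}_r^2+\langle F,Y\rangle_r\geq-\tfrac14\norm{F}_r^2 .
\]
Together with \eqref{eq:F} this gives $N'\geq-C(N+\alpha)$. Therefore
\begin{equation}\label{eq:monotone}
 N(r)+\alpha\leq\mathrm{e}^{C}(N(s)+\alpha)\qquad\text{for }0<r\leq s<1 .
\end{equation}

\emph{Step 3: Integration.}
Equations \eqref{eq:D} and \eqref{eq:Hprime} give
$rH'=2D+2\langle u,F\rangle_r+O(H)$. By \eqref{eq:F},
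$2\abs{\langle u,F\rangle_r}\leq2H\sqrt{C(N+\alpha)}\leq(N+\alpha+C)H$. Thus
\begin{equation}\label{eq:sandwich}
 N-C\alpha\leq\frac{rH'}{H}\leq3N+C\alpha .
\end{equation}
The function $H$ is continuous and nondecreasing on $(0,1]$. By the mean value
theorem there is $s\in(1/2,1)$ with $H'(s)/H(s)=2\ln(H(1)/H(1/2))$. The left
inequality in \eqref{eq:sandwich} gives $N(s)\leq C\alpha+2\ln(H(1)/H(1/2))$. Then
\eqref{eq:monotone} and the right inequality give $rH'/H\leq\gamma$ on $(0,1/2]$.
Integrating from $r$ to $1/2$, we obtain $H(r)\geq(2r)^\gamma H(1/2)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:family}}

\begin{proof}
Let $T_j=4R(\vartheta_1A(z_j))^{1/2}$ and $\Phi_j(x)=z_j+T_jx$. The eigenvalues of
$T_j$ lie in $[4R,\ell]$, so
\begin{equation}\label{eq:balls}
 B(z_j,4Rr)\subset\Phi_j(B(r))\subset B(z_j,\ell r).
\end{equation}
On $B(1)$ define
\begin{gather*}
 u_j=(\det T_j)^{1/2}\,\psi\circ\Phi_j,\qquad
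 f_j=R^2(\det T_j)^{1/2}\,\zeta\circ\Phi_j,\\
 A_j=A(z_j)^{-1/2}(A\circ\Phi_j)A(z_j)^{-1/2}.
\end{gather*}
Then $A_j(0)=I$, and the Lipschitz constant of $A_j$ is at most
$\vartheta_1\vartheta_2\ell\leq4\lambda$. The matrices $A(\Phi_j(x))$ and $A(z_j)$
are at least $\vartheta_1^{-1}I$ and differ in norm by at most
$\vartheta_2\ell\leq4\lambda/\vartheta_1$. Hence
$(1+4\lambda)^{-1}I\leq A_j\leq(1+4\lambda)I$. By the chain rule, \eqref{eq:M} and
the definition of $\alpha$,
\begin{align*}
 \abs{\diver(A_j\nabla u_j)}
 &=16\vartheta_1R^2(\det T_j)^{1/2}\abs{\diver(A\nabla\psi)}\circ\Phi_j\\
 &\leq16\vartheta_1R^2M_0\abs{u_j}+4\vartheta_1RM_1\abs{\nabla u_j}
   +16\vartheta_1\abs{f_j}\\
 &\leq16\bigl(\alpha^{3/2}(\abs{u_j}+\abs{f_j})+\alpha^{1/2}\abs{\nabla u_j}\bigr).
\end{align*}
Put $\mu_j(0)=1$ and, for $x\neq0$,
\[
 \mu_j(x)=\frac{A_j(x)x\cdot x}{\abs{x}^2}
 =1+(A_j(x)-I)\frac{x}{\abs{x}}\cdot\frac{x}{\abs{x}} .
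\]
This function is continuous, with values in $[(1+4\lambda)^{-1},1+4\lambda]$. The
derivative of $x/\abs{x}$ has norm at most $1/\abs{x}$, while
$\norm{A_j(x)-I}\leq4\lambda\abs{x}$. So $\mu_j$ is Lipschitz, with
$\abs{\nabla\mu_j}\leq12\lambda$. The matrix $a_j=A_j/\mu_j$ satisfies $a_j(0)=I$,
$a_j(x)x\cdot x=\abs{x}^2$ and
\[
 \diver(a_j\nabla u_j)
 =\mu_j^{-1}\diver(A_j\nabla u_j)-\mu_j^{-2}\,\nabla\mu_j\cdot A_j\nabla u_j .
\]
Consequently Lemma~\ref{lem:frequency} applies, with $\theta$ depending only on
$\lambda$ and with any $\sigma>R^4\sum_j\norm{\zeta}_{B(z_j,\ell)}^2$.

Let $h(t)=\sigma+\sum_j\norm{\psi}_{B(z_j,t)}^2$. From \eqref{eq:balls}, and since
$w_{1/2}\geq3/4$ on $B(1/4)$, we get
\[
 H(r)\leq h(\ell r),\qquad H(1/2)\geq(3/4)^\alpha h(R).
\]
By \eqref{eq:doubling}, $H(1)\leq\beta h(R)$, and so
$\ln(H(1)/H(1/2))\leq\alpha+\ln\beta$. The lemma with $r=\delta/\ell\leq1/2$ gives
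\[
 h(\delta)\geq H(r)\geq r^{2C(\alpha+\ln\beta)}(3/4)^\alpha h(R)
 \geq r^{(2C+1)(\alpha+\ln\beta)}h(R).
\]
It remains to let $\sigma$ decrease to $R^4\sum_j\norm{\zeta}_{B(z_j,\ell)}^2$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:sampling} and \ref{thm:cube} and of
Corollary~\ref{cor:spectral}}

\begin{proof}[Proof of Theorems~\ref{thm:sampling} and \ref{thm:cube}]
We treat Theorem~\ref{thm:sampling} as the case $L=\infty$.

If $L<\infty$, we first extend the data from $\Lambda_L$ to $\RR^d$, as in
\cite{RMV,BTV}. For $k\in\ZZ^d$ let $Q_k=I$ in case (Per), and
$Q_k=\operatorname{diag}((-1)^{k_1},\dots,(-1)^{k_d})$ in case (Dir). For
$x\in Lk+\Lambda_L$ put $x'=Q_k(x-Lk)\in\Lambda_L$ and
\[
 \psi(x)=(\det Q_k)\psi(x'),\qquad \zeta(x)=\zeta(x'),\qquad A(x)=Q_kA(x')Q_k .
\]
The boundary condition on $A$ makes the new $A$ continuous across the faces. It
satisfies \eqref{eq:A} on each closed cube, hence on $\RR^d$. The extended $\psi$
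is the sum of its Fourier series in case (Per), and of its sine series in case
(Dir). These series converge in $W^{2,2}_{\mathrm{loc}}(\RR^d)$, because $\psi$
lies in the domain of the corresponding Laplacian. The quantities $\abs{\psi}$,
$\abs{\nabla\psi}$, $\abs{\diver(A\nabla\psi)}$ and $\abs{\zeta}$ take the same
values at $x$ and at $x'$. So \eqref{eq:M} holds almost everywhere on $\RR^d$.

Now let $L\in[G,\infty]$. We apply Theorem~\ref{thm:family} with $R=2\sqrt d\,G$
and with $2\sqrt d\,\lambda$ in place of $\lambda$. As centers we take those $z_j$
whose cell $j+\Lambda_G$ is contained in $\Lambda_L$. Their $\delta$-balls are
disjoint subsets of $S_\delta\cap\Lambda_L$. Every point of $\Lambda_L$ differs from
one of these centers by less than $2G$ in each coordinate, so the balls $B(z_j,R)$
cover $\Lambda_L$.

Choose an odd integer $m$ with $2\ell/G+2\leq m\leq2\ell/G+4$. Then
$m\leq20\sqrt d\,\vartheta_1$. No point lies in more than $m^d$ of the balls
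$B(z_j,\ell)$. For finite $L$ these balls lie in $\Lambda_{mL}$, which consists of
$m^d$ copies of $\Lambda_L$. In all cases the summability hypothesis holds, and with
$\beta=m^{2d}$ we have
\[
 \sum_j\norm{\phi}_{B(z_j,\ell)}^2\leq\beta\norm{\phi}_{\Lambda_L}^2
 \leq\beta\sum_j\norm{\phi}_{B(z_j,R)}^2\qquad\text{for }\phi\in\{\psi,\zeta\}.
\]
In particular \eqref{eq:doubling} holds, and Theorem~\ref{thm:family} gives
\[
 \norm{\psi}_{S_\delta\cap\Lambda_L}^2+\beta R^4\norm{\zeta}_{\Lambda_L}^2
 \geq(\delta/\ell)^{K_0(\alpha+\ln\beta)}\norm{\psi}_{\Lambda_L}^2 .
\]
We multiply by $q=\delta^2G^2/(\beta R^4)\leq1$, which produces the coefficient
$\delta^2G^2$ in front of $\norm{\zeta}_{\Lambda_L}^2$. The number
$t=\delta/(\vartheta_1G)$ is smaller than both $1/2$ and $1/\vartheta_1$. Hence there
is $n=n(d)$ with
\[
 q\geq t^n,\qquad \delta/\ell\geq t^n,\qquad \alpha+\ln\beta\leq n\vartheta_1^2X .
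\]
Both theorems follow, with $K=n+n^2K_0(d,2\sqrt d\,\lambda)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:spectral}]
The argument is that of \cite{Kle}. Inequality \eqref{eq:ineq} holds with
$V\equiv E$ and $\zeta=(\Op-E)\psi$. By the spectral theorem and $\delta<G/2$,
\[
 \delta^2G^2\norm{\zeta}_{\Lambda_L}^2
 \leq(\delta/G)^2\kappa\norm{\psi}_{\Lambda_L}^2
 \leq\tfrac14\kappa\norm{\psi}_{\Lambda_L}^2 .
\]
Now apply Theorem~\ref{thm:sampling} or Theorem~\ref{thm:cube} and subtract.
\end{proof}

\end{document}
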